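\documentclass[12pt,fleqn]{article}
\usepackage{latexsym,amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\it Proof.}]}%
{~\hspace{\fill}~$\Box$\endtrivlist}
\newcommand{\kb}{\overline{k}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{Effective descent for differential operators\\ by means of an idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of N.~Katz, an irreducible differential module $L$ over a
$C_1$-field which becomes isotypical over the algebraic closure is a product
$M\otimes N$, where $M$ is absolutely irreducible and $N$ has a finite
differential Galois group. Compoint, van der Put and Weil showed how to compute
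$M$ and $N$ over a function field, by trivializing a 2-cocycle and descending an
absolutely irreducible factor of $L$. We obtain both results from one formula:
$M=eL$ and $N=Be$, where $B$ is the algebra of endomorphisms of $L$ spanned by
the algebraic solutions of $\End(L)$ and $e\in B$ is an idempotent of rank one.
The proof uses linear algebra and the definition of a $C_1$-field.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $C$ of characteristic 0 and a finite extension
$k$ of $C(z)$, with derivation $\frac{d}{dz}$ and algebraic closure $\kb$. An
operator or a differential module over $k$ is {\it absolutely irreducible} if it
is irreducible over $\kb$. This note concerns operators $\mathcal{L}\in
k[\partial]$ of the following kind:

\medskip\noindent
{\it $\mathcal{L}$ has no proper factor over $k$, and over $\kb$ it has $s$
irreducible factors, all equivalent to one another.}
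\medskip

Katz (\cite{Ka}, Proposition 2.7.2) proved that the module $L$ of such an
operator is a tensor product $M\otimes_kN$, with $M$ absolutely irreducible and
all solutions of $N$ algebraic. An absolutely irreducible factor $F$ of
$\mathcal{L}$ can be computed by \cite{CW}, and for small orders $M$ and $N$ can
be found by \cite{CW,vH,NP}.

The general case is the subject of \cite{CPW}. There, Proposition 2.1 gives the
existence and uniqueness of $(M,N)$ over any $C_1$-field, using the vanishing of
$H^2(Gal(\kb/k),C^*)$, and Section 3 computes $(M,N)$ from $F$. That algorithm
constructs a field over which the conjugates of $F$ are equivalent, extracts a
2-cocycle from the equivalences, and splits the crossed product of the cocycle.
It then applies Hilbert 90 to get a radical extension over which $F$ descends to
$M$, and finally decomposes $M^*\otimes L$ to get $N$.

\medskip
We prove both results without descending $F$. The algebraic solutions of
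$\End(L)$ span an algebra $B$ which is defined over $k$ from the outset, because
it involves no choice. The $C_1$-property gives an idempotent $e\in B$ of rank
one. Up to a scalar normalization, the two factors are
\[ M=eL \mbox{ with } x\mapsto e\,\partial x,\qquad
   N=Be \mbox{ with } b\mapsto b'e, \]
and the isomorphism $M\otimes N\cong L$ is the Leibniz rule for $\partial(bx)$.
This proof (Section 2) is already an algorithm once $B$ is known, and $B$ is
found by splitting one module into indecomposable summands (Section 3). Galois
cohomology, Picard--Vessiot theory and the factorization of operators are not
used. The field over which $F$ becomes equivalent to $M$ is read off at the end.
The auxiliary results of \cite{CPW} on cocycles are neither needed nor reproved.

\medskip
The ingredients have a history. Decomposing an isotypical representation as a
tensor product goes back to Clifford \cite{Cl}. The search for $e$ is Tsen's
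argument with the reduced norm (see \cite{GS}, \S 6.2). The map
$eL\otimes Be\to L$ is familiar from Morita theory, and $e\,\partial$ is the
usual connection on the image of a projection. Central simple algebras with a
derivation are studied in \cite{JM,Ho,Ma}, where one finds that every derivation
of a split algebra comes from a differential module. Closest in spirit are
\cite{vH}, where an operator of order two is recovered from its symmetric square
through a point on a conic, and Theorem 1.3 of \cite{NP}, where a module is
recovered from its adjoint module by splitting a Lie algebra. The contribution
of this note is to apply these ideas to the algebra $B$, so that the descent
step disappears.

\medskip
Notation: for a differential module $X$ over $k$ we put
$\overline{X}=\kb\otimes_kX$. The space $\Hom(X,Y)$ of linear maps is a
differential module with $f'=\partial\circ f-f\circ\partial$. Its horizontal
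elements ($f'=0$) form $\Hom_\partial(X,Y)$. The trivial module of dimension one
is ${\bf 1}$, and $\det X$ is the top exterior power of $X$.

\section{A direct proof of Katz' theorem}

In this section $k$ is any differential field of characteristic 0 whose field of
constants $C$ is algebraically closed. Then $\kb$ has the same constants. Recall
that $k$ is a {\it $C_1$-field} if every form of degree $r\geq 1$ over $k$ in
more than $r$ variables has a non trivial zero. We call a module $X$ {\it finite}
if $\overline{X}$ has a horizontal basis; this is the same as having a finite
differential Galois group. We use two elementary facts.

\smallskip\noindent
(a) {\it Schur's lemma: $\End_\partial(A)=C$ for an irreducible $A$ over $\kb$.}
The powers of a horizontal endomorphism $f$ have constant traces, so its
eigenvalues $\lambda$ lie in $C$, and $\ker(f-\lambda)$ is a non zero submodule.

\smallskip\noindent
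(b) {\it A subspace of $\overline{X}$ stable under $Gal(\kb/k)$ is spanned by
vectors of $X$.} Its reduced echelon basis, with respect to a basis of $X$, is
unique and hence invariant.

\smallskip
By (b) there is a unique submodule $H(X,Y)\subset\Hom(X,Y)$ with
\[ \overline{H(X,Y)}=\mbox{ the $\kb$-span of }
   \Hom_\partial(\overline{X},\overline{Y}). \]
It is finite by construction. (In \cite{CPW}, $N$ is defined as $H(M,L)$ after
$M$ has been obtained by descent. We start from $H(L,L)$.)

\begin{theorem}\label{katz}
Let $k$ be a $C_1$-field and let $L$ be an irreducible differential module over
$k$ such that $\overline{L}\cong A^s$ with $A$ irreducible. Then:\\
{\rm (1)} $L\cong M\otimes_kN$, where $M$ is absolutely irreducible, $N$ is
irreducible and finite, and $\det N={\bf 1}$.\\
{\rm (2)} If also $L\cong M_1\otimes_kN_1$ with $M_1$ absolutely irreducible and
$N_1$ finite, then $M_1\cong M\otimes D$ and $N_1\cong N\otimes D^{-1}$, where
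$\dim D=1$ and $D^{\otimes n}\cong{\bf 1}$ for some $n\geq1$.
\end{theorem}

\begin{proof}
Put $m=\dim A$ and $B=H(L,L)$, and write $\overline{L}=A\otimes_{\kb}\kb^{\,s}$.
By (a), $\overline{B}$ is the algebra $\Mat_s(\kb)$, acting on the second factor
and differentiated entrywise. So $B$ is a subalgebra of $\End(L)$. Ranks and
traces of its elements will refer to these $s\times s$ matrices. The trace of
$b\in B$ lies in $k$, being $\frac1m$ times the trace of $b$ on $L$.

\smallskip\noindent
{\it The idempotent.} Let $e\in B$ be an idempotent of rank $r>1$. The space
$eBe$ has dimension $r^2$. For $b\in eBe$ let $\nu(b)$ be the determinant of $b$
on $e\kb^{\,s}$. By Newton's identities $\nu(b)$ is a polynomial over
$\mathbb{Q}$ in $\tr\,b,\dots,\tr\,b^r$, so $\nu$ is a form of degree $r$ with
coefficients in $k$. Since $r^2>r$, it has a zero $b\neq0$, and the rank of $b$
is less than $r$. The linear equation $bcb=b$ has a solution $c$ in
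$\Mat_s(\kb)$, hence one in $B$. Now $bc$ is an idempotent of the same rank as
$b$. Starting from $e=1$ and repeating, we reach an idempotent $e\in B$ of rank
one. Write $e=vw$, with a column $v$ and a row $w$ over $\kb$ satisfying $wv=1$.

\smallskip\noindent
{\it The decomposition.} Define differential modules over $k$ by
\begin{equation}\label{MN}
M=eL,\quad \partial_Mx=e\,\partial x+tx;\qquad\quad
N=Be,\quad \partial_Nb=b'e-tb .
\end{equation}
Here $\overline{M}=A\otimes v$ and $\overline{N}=\{yw\mid y\in\kb^{\,s}\}$ have
dimensions $m$ and $s$, and $t\in k$ is chosen so that the matrix of $\partial_N$
in some basis of $N$ has trace 0. Thus $\det N={\bf 1}$. The map
$M\otimes N\to L$, $x\otimes b\mapsto bx$, is bijective, because over $\kb$ it
sends $(a\otimes v)\otimes yw$ to $a\otimes y$. It is horizontal, because $x=ex$
and $b=be$ give
\[ \partial(bx)=b'x+b\,\partial x=(b'e)x+b(e\,\partial x)
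   =(\partial_Nb)x+b(\partial_Mx). \]

\noindent
{\it The factors.} One has $\partial_N(yw)=(y'+uy)w$ with the scalar $u=w'v-t$.
As $\det N={\bf 1}$, some $g\in\kb^*$ satisfies $g'+sug=0$. The vectors
$g^{1/s}yw$ with $y\in C^s$ are then horizontal, so $N$ is finite. Hence
$\overline{M}^{\,s}\cong\overline{L}\cong A^s$, and $\overline{M}\cong A$ by the
Jordan--H\"older theorem. A proper non zero submodule of $N$ would give one of
$L$, so $N$ is irreducible. This proves (1).

\smallskip\noindent
{\it Uniqueness.} In the same way $\overline{M}_1\cong A$. By (a), the module
$D=H(M,M_1)$ has dimension one and evaluation $M\otimes D\to M_1$ is an
isomorphism. Also by (a), the natural map $X\to H(M,M\otimes X)$ is an
isomorphism for every finite $X$. (Both claims are checked over $\kb$.) Therefore
\[ N\cong H(M,L)\cong H(M,M\otimes D\otimes N_1)\cong D\otimes N_1 . \]
Finally, let $\delta$ span $D$, and let $y\delta$ be horizontal, where
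$y\in\kb^*$ has degree $n$ over $k$. The norm of $y$ times $\delta^{\otimes n}$
is a horizontal generator of $D^{\otimes n}$.
\end{proof}

\begin{remarks}{\rm
(1) If $\det N_1={\bf 1}$ too, then $D^{\otimes s}\cong{\bf 1}$, by taking
determinants.\\
(2) The $C_1$-property served only to find $e$, and this step cannot be avoided.
Indeed, over any $k$, a decomposition as in the theorem gives
$B={\rm id}_M\otimes\End(N)$, which contains idempotents of rank one.}
\end{remarks}

\section{The algorithm}

From now on $k$ is a finite extension of $C(z)$. We assume that one can compute
in $C$ and find roots of polynomials over $C$.

For a vector $x$ of a module $X$, let $op(X,x)$ be the monic operator of least
order killing $x$. The operator $\mathcal{L}$ of the introduction defines the
irreducible module $L=k[\partial]/k[\partial]\mathcal{L}$, and its irreducible
factors over an extension of $k$ define the composition factors of the extended
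module. If $K/k$ is Galois and $S$ is an irreducible submodule of $K\otimes L$,
then the sum of the conjugates of $S$ is defined over $k$, by the argument of
(b), and so it is all of $K\otimes L$. Hence
\begin{equation}\label{conj}
K\otimes L \mbox{ is a direct sum of conjugates of } S.
\end{equation}
With $K=\kb$, this shows that our hypothesis on $\mathcal{L}$ means
$\overline{L}\cong A^s$ with $A$ irreducible.

\begin{theorem}\label{algo}
Let $\mathcal{L}$ be given, together with a monic absolutely irreducible left or
right factor $F\in\kb[\partial]$. Let $K_0$ be the field generated over $k$ by the
coefficients of $F$. Then one can compute modules $M,N$ as in Theorem \ref{katz},
an isomorphism $M\otimes N\to L$, and the smallest extension of $K_0$ over which
the module of $F$ is isomorphic to $M$. This extension is cyclic.
\end{theorem}

The proof occupies \S\S 3.1--3.3. It calls two classical routines, which are
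written out in the Appendix: splitting a differential module into indecomposable
summands, and finding a zero of a form in sufficiently many variables.

\subsection{Computing the algebra $B$}

\begin{lemma}\label{schur}
Let $A$ be irreducible over $\kb$. If $f\in\End(A)$ satisfies $f'=uf$ with
$u\in\kb$, then $f$ is a scalar.
\end{lemma}
\begin{proof}
We may assume $f\neq0$. The kernel of $f$ is a submodule, so $g=\det f\neq0$.
Now $g'/g=\tr(f^{-1}f')=mu$ with $m=\dim A$. Hence $g^{-1/m}f$ is horizontal, and
(a) applies.
\end{proof}

This lemma is also in \cite{CPW}, \S 3.2, where the determinant is combined with
the connectedness of a differential Galois group. For the case $p=q=1$ of the
next one, compare \cite{NP}, \S 1.1.

\begin{lemma}\label{lines}
Let $X=\bigoplus_{i=1}^pX_i$ and $Y=\bigoplus_{j=1}^qY_j$ be modules over a finite
extension $K$ of $k$, such that all $X_i$ and $Y_j$ become isomorphic over $\kb$
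to one irreducible module $A$. In any decomposition of $\Hom(X,Y)$ into
indecomposable modules, the summands of dimension one add up to $H(X,Y)$.
\end{lemma}
\begin{proof}
Over $\kb$, an element of $\Hom(X,Y)$ consists of $pq$ blocks in $\End(A)$. By
(a), it lies in $\overline{H(X,Y)}$ precisely when all blocks are scalars; in
particular $\dim H(X,Y)=pq$. A generator $f$ of a submodule of dimension one
satisfies an equation $f'=uf$, and so does each of its blocks. By Lemma
\ref{schur}, $f\in H(X,Y)$.

It remains to see that there are at least $pq$ summands of dimension one. The
line $H(X_i,Y_j)$ is spanned by a bijective map $f$ with $f'\in Kf$, and the
submodule $\{g\mid\tr(f^{-1}g)=0\}$ is a complement to it in $\Hom(X_i,Y_j)$. So
one decomposition of $\Hom(X,Y)$ has at least $pq$ such summands. By the
Krull--Schmidt theorem, all of them do.
\end{proof}

Let $K$ be the normal closure of $K_0/k$. The factor $F$ defines a composition
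factor of $K\otimes L$ of dimension $m=\dim A$. By (\ref{conj}), $K\otimes L$ is
therefore a direct sum of modules of dimension $m$, and each of these becomes
isomorphic to $A$ over $\kb$. So Lemma \ref{lines} applies to $X=Y=K\otimes L$:

\smallskip\noindent
{\it Split $K\otimes\End(L)$ into indecomposable summands. Those of dimension one
add up to $K\otimes B$. The reduced echelon basis of this sum, with respect to a
basis of $\End(L)$, is a basis of $B$ over $k$.}

\subsection{Computing $M$ and $N$}

Follow the proof of Theorem \ref{katz}. The forms $\nu$ are computed from traces,
Lemma \ref{tsen} supplies their zeros, and the equations $bcb=b$ are linear. After
at most $s-1$ rounds one has $e$. Then (\ref{MN}) gives $M$ and $N$, and the
isomorphism is $x\otimes b\mapsto bx$. All of this takes place over $k$; the
vectors $v,w$ were needed only for the verification.

To return to operators, take any non zero $x\in M$ and $b\in N$. The tensor
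product of $op(M,x)$ and $op(N,b)$ is $op(L,bx)$. It is equivalent to
$\mathcal{L}$, since $bx\neq0$ generates $L$.

\subsection{The descent field}

Apply Lemma \ref{lines} over $K_0$ to $X=K_0\otimes M$ and
$Y=K_0[\partial]/K_0[\partial]F$. This yields a generator $f$ of the line
$H(X,Y)$, with $f'=uf$ and $u\in K_0$. As the line is finite, there is a
$y\in\kb^*$ with $y'+uy=0$. By (a), the isomorphisms of differential modules
$\overline{X}\to\overline{Y}$ are the maps $cyf$ with $c\in C^*$. So $X$ and $Y$
become isomorphic over an extension of $K_0$ if and only if it contains $y$.

For $n=1,2,\dots$, test whether $g'+nug=0$ has a solution $g\in K_0^*$. The search
stops, since the norm of $y$ is a solution for $n=[K_0(y):K_0]$. Then $y^n/g$ is a
constant, so $K_0(y)=K_0(\sqrt[n]{g})$ is cyclic over $K_0$. Theorem \ref{algo} is
proved.\hfill$\Box$

\medskip
Over the normal closure of $K_0(y)/k$, every conjugate of $F$ is equivalent to an
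operator for $M$. This is the property for which descent fields are constructed
in \cite{CPW}.

\begin{remarks}{\rm
(1) The forms to be solved have degree at most $s$ and at most $s^2$ variables.
The general method of \cite{CPW}, \S 3.1.2, begins with a form of degree $d$ in
$d^2$ variables, where $d$ is the degree of the field over which the conjugates of
$F$ become equivalent. For $s=2$ and projective group $A_5$ one has $d=60$; that
paper offers separate shortcuts for $s=2$.\\
(2) The splitting of $K\otimes\End(L)$ involves a large differential system. We
claim a simpler proof, and make no claim about running times.}
\end{remarks}

\subsection{An example}

We illustrate \S 3.2 for $k=C(z)$ and $s=2$. Put $\alpha=\frac{1+z}{2}$ and
$\beta=\frac{1-z}{2}$, and suppose that $B$ has the basis $1,i,j,\kappa=ij$ with
\[ i^2=\alpha,\quad j^2=\beta,\quad ji=-ij,\quad
   i'=\frac{i}{4\alpha},\quad j'=-\frac{j}{4\beta}. \]
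The form $\nu=x_0^2-\alpha x_1^2-\beta x_2^2+\alpha\beta x_3^2$ vanishes at
$(1,1,1,0)$, and $e=\frac12(1+i+j)$ is an idempotent of rank one. The module
$N=Be$ has the basis $e,\kappa e$. Using $(i+j)e=e$ one finds
\[ e'e=\frac{1}{2(1-z^2)}\,\kappa e,\qquad
   (\kappa e)'e=-\frac18\,e+\frac{z}{z^2-1}\,\kappa e . \]
The normalizing scalar $t=\frac{z}{2(z^2-1)}$ is the logarithmic derivative of
$(z^2-1)^{1/4}$. Replacing it by $0$ is thus a twist of the kind allowed in
Theorem \ref{katz}(2), and it gives
\[ op(N,e)=\partial^2+\frac{z}{z^2-1}\,\partial-\frac{1}{16(z^2-1)} . \]
This is the operator $N$ of \cite{CPW}, \S 3.2.1, which is reached there through a
cocycle on a group of order 4 and a descent field of degree 8.

\section{Appendix}

Here are the two routines. They rest on two standard algorithms. The first
computes, for $P\in\Mat_n(C(z))$, a $C$-basis of the solutions of $y'+Py=0$ in
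$C(z)^n$ (\cite{Ba}; \cite{PS}, \S 4.1). It also finds the horizontal vectors of a
module over any finite extension of $C(z)$, since this is a module over $C(z)$
too. The second is elimination, which finds a solution of a solvable system of
polynomial equations over $C$.

\begin{lemma}[Eigenring method, see \cite{Si}]
A differential module $X$ over a finite extension of $C(z)$ can be effectively
split into indecomposable summands.
\end{lemma}
\begin{proof}
Let $d=\dim X$, compute $\End_\partial(X)$, and consider on it the quadratic form
$Q(\rho)=d\,\tr(\rho^2)-(\tr\rho)^2$. The projection onto a direct summand of
dimension $a$ has $Q=a(d-a)$. So $X$ is indecomposable if $Q=0$. Otherwise choose
$\rho$ with $Q(\rho)\neq0$. It has at least two distinct eigenvalues, which lie in
$C$ as in (a). Its generalized eigenspaces decompose $X$, and we repeat the
procedure on each.
\end{proof}

\begin{lemma}[Tsen]\label{tsen}
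For a form of degree $r\geq1$ in $n>r$ variables over a finite extension $k$ of
$C(z)$, a non trivial zero exists and can be computed.
\end{lemma}
\begin{proof}
Let $d=[k:C(z)]$. In a basis of $k$ over $C(z)$, the equation becomes a system of
$d$ forms of degree $r$ in $nd$ variables. Clear denominators, so that the
coefficients lie in $C[z]$ and have degree at most $h$, say. Substitute for the
variables polynomials in $z$ of degree at most $h$ with unknown coefficients. This
gives $d((r+1)h+1)$ homogeneous equations over $C$ in $nd(h+1)$ unknowns. Since
$n\geq r+1$, there are more unknowns than equations. So there is a non zero
solution over the algebraically closed field $C$, and elimination finds one.
\end{proof}

\end{document}
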